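\documentclass[a4paper, oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper, textheight=24cm, textwidth=17cm, top=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qp}{\mathbb{Q}_p/\mathbb{Z}_p}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\GL}{GL}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem*{theorem}{Theorem}

\title{Connectivity and parity in the Morava $K$-theory of $\pi$-finite spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the heights at which a highly connected $\pi$-finite space can have Morava $K$-theory in odd degrees. For every prime and every $k\geqslant 1$, the $K(n)$-homology of all $k$-connected $\pi$-finite spaces is concentrated in even degrees if and only if $n\leqslant 2k+1$. In particular, odd classes occur for simply connected spaces, first at height $4$, and already for a homotopy $3$-type. We obtain odd classes from cohomology classes that vanish on all tori, and we prove evenness at the last possible height by an analogue of the computation of the modulus of a Gauss sum.
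\end{abstract}

\maketitle

\section{Introduction}

\noindent The Morava $K$-theories $K(n)$, one for each prime $p$ and each height $n\geqslant 1$, play the role of prime fields in stable homotopy theory. Many spaces of interest have Morava $K$-theory concentrated in even degrees, and this property gives access to their Lubin--Tate theory and their Brown--Peterson cohomology, see \cite{RWY98, HS99}. The basic examples are the Eilenberg--MacLane spaces of finite abelian groups, whose Morava $K$-theory was computed by Ravenel and Wilson \cite{RW80}. They are the building blocks of the simply connected \emph{$\pi$-finite} spaces, that is, those with finitely many nonzero homotopy groups, all finite. Through the theory of ambidexterity \cite{HL13, CSY22} and of tempered cohomology \cite{Lur19}, $\pi$-finite spaces have become central objects of chromatic homotopy theory.

The parity of their Morava $K$-theory has been studied in two directions. Hopkins, Kuhn, and Ravenel \cite{HKR92, HKR00} conjectured that the classifying space of a finite group always has even Morava $K$-theory. This holds at height $1$ as a consequence of Atiyah's completion theorem \cite{Ati61}. It was disproved at height $2$ by Kriz \cite{Kri97}, and Kriz and Lee \cite{KL00} extended the counterexample to all odd primes. In the other direction, Hopkins, Ravenel, and Wilson \cite{HRW98} showed that the Morava $K$-theory of a $\pi$-finite double loop space does not depend on its $k$-invariants, and is therefore even at all heights.

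The examples of Kriz and Lee depend on a nonabelian fundamental group, while the theorem of Hopkins, Ravenel, and Wilson depends on a multiplication. This leaves the question of whether every simply connected $\pi$-finite space has even Morava $K$-theory, which to our knowledge has remained open. We show that the answer is negative, however highly connected the space is required to be, and we find the exact height at which evenness fails.

\begin{theorem}[Parity Theorem]
Let $p$ be a prime and let $k\geqslant 1$.
\begin{enumerate}
\item If $n\leqslant 2k+1$, then $K(n)_*(X)$ is concentrated in even degrees for every $k$-connected $\pi$-finite space $X$.
\item There is a $k$-connected $\pi$-finite space $X_k$, with only two nonzero homotopy groups, such that $K(n)_*(X_k)$ is nonzero in odd degrees for every $n\geqslant 2k+2$.
\end{enumerate}
\end{theorem}

A more precise form is Theorem \ref{parity} of Section \ref{sec:parity}. Setting $k=0$ in these bounds gives the heights $1$ and $2$ of the results of Atiyah and Kriz. For $n\leqslant 2k$, part (1) follows quickly from \cite{HRW98}. The case $n=2k+1$ does not, since the $k$-invariants then change the dimension of $K(n)_*(X)$ (see Section \ref{ex:visible}). We treat it by splitting $K(n)_*(X)$ into twisted homology groups of the kind studied by Sati and Westerland \cite{SW15}. The twists are quadratic, and the Fourier transform of Hopkins--Lurie \cite{HL13} and Barthel--Carmeli--Schlank--Yanovski \cite{BCSY24} lets us imitate the classical computation of the modulus of a Gauss sum.

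To produce odd classes, we compare homotopy classes of maps from two kinds of closed $n$-manifolds. Let $E$ denote Lubin--Tate theory of height $n$ and let $T^s$ denote the $s$-torus.

\begin{theorem}[Torsion Criterion]
Let $n\geqslant 2$ and let $X$ be a $\pi$-finite space whose homotopy groups are $p$-groups. Suppose that a class in $H^n(X;\F_p)$ vanishes under every map $T^n\to X$, but not under some map $\Sigma\times T^{n-2}\to X$, where $\Sigma$ is a closed oriented surface. Then $E^*(X)$ has nonzero $p$-torsion, and $K(n)_*(X)$ is nonzero in odd degrees.
\end{theorem}

This is Theorem \ref{criterion} of Section \ref{sec:criterion}. Its proof uses the character theory of Hopkins--Kuhn--Ravenel \cite{HKR00} and Stapleton \cite{Sta13}, as extended to $\pi$-finite spaces by Lurie \cite{Lur19}, to pass from height $n$ to height $2$. The classes in the criterion are higher analogues of the unramified Brauer classes of Saltman \cite{Sal84} and Bogomolov \cite{Bog88}. The spaces $X_k$ are modeled on their groups of nilpotency class two, in which one divides the commutator subgroup by a tensor of large rank.

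We proceed in the following order. Section \ref{sec:background} states the results that we quote. In Section \ref{sec:criterion}, we prove the Torsion Criterion. Section \ref{sec:twisted} deals with twisted homology. In Section \ref{sec:parity}, we construct the spaces $X_k$, state the Parity Theorem, and give examples. Its proof occupies Section \ref{sec:proof}, apart from Lemma \ref{quadratic} on quadratic twists, which is proved in Section \ref{sec:gauss}.

A prime $p$, possibly equal to $2$, and a height $n\geqslant 1$ are fixed in all that follows.

\section{Morava $K$-theory of $\pi$-finite spaces}\label{sec:background}

\noindent This section sets up notation and collects the known theorems on which the proofs rest.

\subsection{$\pi$-finite spaces}
A space is \emph{$\pi$-finite} if it has finitely many components, each with finitely many nontrivial homotopy groups, all finite. It is \emph{$p$-finite} if moreover these groups are $p$-groups. The reduced homology groups and the reduced stable homotopy groups of a connected $\pi$-finite space are finite. A space is \emph{$m$-truncated} if its homotopy groups vanish above degree $m$, and $\tau_{\leqslant m}X$ denotes the $m$-th Postnikov section of $X$. Fibers are always homotopy fibers.

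We write $B^mV$ for the Eilenberg--MacLane space $K(V,m)$, and $V^*=\Hom(V,\Qp)$ for the dual of a finite abelian $p$-group $V$. We set $L^sX=\Map(T^s,X)$. If $X$ is $p$-finite, then so is $L^sX$.

\subsection{Even modules and even spaces}\label{evenmodules}
Let $E$ be the Lubin--Tate spectrum of a formal group of height $n$ over $\overline{\F}_p$. It is a commutative ring spectrum with $E_*=E_0[u^{\pm1}]$, where $u$ has degree $2$ and $E_0$ is a complete regular local ring with maximal ideal $\mathfrak m$. The spectrum $K=E/\mathfrak m$ is a sum of even suspensions of $K(n)$.

Let $\cC$ be the symmetric monoidal $\infty$-category of $K(n)$-local $E$-modules. For $N\in\cC$, we set $K_*N=\pi_*(K\otimes_EN)$. This functor takes tensor products in $\cC$ to tensor products over the graded field $K_*$. We call $N$ \emph{even} if $K_*N$ vanishes in odd degrees. If $K_*N$ has finite dimension, then $N$ is a perfect $E$-module. If in addition $N$ is even, then it is a finite sum of copies of $E$, see \cite[Section 8]{HS99}.

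For a space $X$, we denote by $E[X]$ the $K(n)$-localization of $E\otimes\Sigma^\infty_+X$ and by $E^X$ its dual. We call $X$ \emph{even} if $E[X]$ is even, or equivalently if $K(n)_*(X)$ vanishes in odd degrees. The Morava $K$-theory of a $\pi$-finite space has finite dimension \cite{HL13, CSY22}. Hence, if $X$ is $\pi$-finite and even, then $E[X]$ and $E^X$ are finite sums of copies of $E$, and $K^0(X)=E^0(X)/\mathfrak m$.

\subsection{Eilenberg--MacLane spaces and infinite loop spaces}

\begin{lem}[\cite{RW80}; see {\cite[Appendix]{JW85}} for $p=2$]\label{RW}
Let $V$ be a finite abelian $p$-group and let $m\geqslant 1$.
\begin{enumerate}
\item The space $B^mV$ is even. If $m>n$, it has the $K(n)$-homology of a point.
\item The algebra $K^0(B^n\F_p)$ is isomorphic to $\overline{\F}_p[t]/(t^p)$.
\item A surjection $V\to V'$ induces a surjection $K(n)_*(B^mV)\to K(n)_*(B^mV')$.
\end{enumerate}
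\end{lem}

Ravenel and Wilson treat cyclic groups. The general case of (3) follows, because any surjection $(\Z/p^a)^r\to V'$ is isomorphic to a direct sum of surjections of cyclic groups.

\begin{lem}[{\cite[Section 2]{HRW98}}]\label{HRW}
For a connected $p$-finite infinite loop space $P$, there is a natural isomorphism of Hopf algebras
$$
K(n)_*(P)\cong\bigotimes_{m\geqslant 1}K(n)_*(B^m\pi_m(P)).
$$
In particular $P$ is even, and if $P$ is $(d-1)$-connected, then $P\to B^d\pi_d(P)$ is surjective on $K(n)$-homology.
\end{lem}

\subsection{Characters}
For classifying spaces of finite groups, the next result is due to Hopkins, Kuhn, and Ravenel \cite{HKR00} when $h=0$ and to Stapleton \cite{Sta13} when $h>0$. For $\pi$-finite spaces it is proved in the preprints of Lurie \cite[Section 4]{Lur19} and Ben-Moshe \cite{BM24}.

\begin{lem}\label{characters}
For $0\leqslant h\leqslant n$, there is a nonzero $K(h)$-local commutative $E$-algebra $C_h$, whose homotopy is concentrated in even degrees and flat over $E_*$, together with an equivalence of commutative $C_h$-algebras
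$$
C_h\otimes_EE^X\simeq C_h^{L^{n-h}X}
$$
natural in the $p$-finite space $X$. Here $C_n=E$, and $\pi_0C_0$ is faithfully flat over $E_0[1/p]$.
\end{lem}

Since $C_0$ is rational, the case $h=0$ reads
\begin{equation}\label{HKR}
\pi_0C_0\otimes_{E_0}E^*(X)\cong\{\text{functions }[T^n,X]\to\pi_{-*}C_0\}.
\end{equation}
For $h\geqslant 1$, the ring $\pi_0C_h$ is torsion-free by flatness, and $p$ is not invertible in it because $C_h$ is nonzero and $K(h)$-local.

\subsection{Ambidexterity and the Fourier transform}

\begin{lem}[{\cite[Theorem 5.2.1]{HL13}, \cite{CSY22}}]\label{ambi}
If $Z$ is a $\pi$-finite space, then the limit and the colimit of any functor $Z\to\cC$ are equivalent.
\end{lem}

\begin{lem}[{\cite[Section 5.4]{HL13}, \cite[Theorem B]{BCSY24}}]\label{EM}
Let $h\geqslant 1$, let $C$ be a $K(h)$-local commutative ring spectrum, and let $B=B^h\F_p$. The canonical map $C\otimes_{C^B}C\to C^{\Omega B}$ becomes an equivalence after $K(h)$-localization.
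\end{lem}

\begin{lem}[{\cite[Corollary 5.3.26]{HL13}, \cite{BCSY24}}]\label{Fourier}
There is an infinite loop map $\theta\colon B^n(\Qp)\to\GL_1(E)$ with the following property. For every finite abelian $p$-group $V$ and every $0\leqslant m\leqslant n$, the composite of the cup product $B^mV\times B^{n-m}V^*\to B^n(\Qp)$ with $\theta$ induces an equivalence of commutative $E$-algebras
$$
E[B^mV]\simeq E^{B^{n-m}V^*}.
$$
\end{lem}

\section{The Torsion Criterion}\label{sec:criterion}

\noindent We call a class $\gamma\in H^m(X;\F_p)$ \emph{atoral} if $f^*\gamma=0$ for every map $f\colon T^m\to X$. Such a class vanishes under maps from tori of any dimension, because $H^m(T^s;\F_p)$ is detected on the $m$-dimensional coordinate subtori. In this section we prove:

\begin{thm}[Torsion Criterion]\label{criterion}
Let $n\geqslant 2$, let $X$ be a $p$-finite space, and let $\gamma\in H^n(X;\F_p)$ be atoral. Suppose that $g^*\gamma\neq0$ for some closed connected oriented surface $\Sigma$ and some map $g\colon\Sigma\times T^{n-2}\to X$. Then $E^*(X)$ has nonzero $p$-torsion. In particular, $X$ is not even.
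\end{thm}

\subsection{The module defined by an atoral class}
Set $B=B^n\F_p$. A map $\gamma\colon X\to B$ makes $E^X$ a module over $E^B$, and the basepoint of $B$ makes $E$ a module over $E^B$.

\begin{lem}\label{unit}
Let $X$ be a $p$-finite space such that $E^*(X)$ has no $p$-torsion, and let $\gamma\colon X\to B$ be atoral. Then there is a map of $E^B$-modules $s\colon E\to E^X$ that sends $1$ to $1$.
\end{lem}

\begin{proof}
By faithful flatness, $E^*(X)$ embeds in the ring \eqref{HKR}, so it is concentrated in even degrees. Since $\gamma$ is atoral, $\gamma$ and the constant map induce the same function $[T^n,X]\to[T^n,B]$. By the naturality of \eqref{HKR}, they induce the same homomorphism $E^*(B)\to E^*(X)$. Thus the augmentation ideal $I$ of $A=E^0(B)$ acts by zero on $N=E^0(X)$, and the unit $E_0\to N$ is $A$-linear.

By Lemma \ref{RW} and Nakayama's lemma, $A$ has an $E_0$-basis $1,t,\ldots,t^{p-1}$ with $t\in I$. Therefore
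$$
A=E_0[t]/(t\,\phi(t))
$$
for a monic polynomial $\phi$, and $I/I^2\cong E_0/(\phi(0))$. Under \eqref{HKR}, the ideal $\pi_0C_0\otimes_{E_0} I$ consists of the functions vanishing at the class of the constant map, so it equals its square. Hence $\phi(0)$ is invertible in $\pi_0C_0$, and thus in $E_0[1/p]$. It follows that $\phi(0)$ acts injectively on $N$.

The $A$-module $E_0$ has the free resolution
$$
\cdots\xrightarrow{\ \phi(t)\ }A\xrightarrow{\ t\ }A\xrightarrow{\ \phi(t)\ }A\xrightarrow{\ t\ }A\longrightarrow E_0.
$$
Applying $\Hom_A(-,N)$ yields the complex $N\xrightarrow{0}N\xrightarrow{\phi(0)}N\xrightarrow{0}\cdots$, so $\Ext^i_A(E_0,N)=0$ for odd $i$. Consider the universal coefficient spectral sequence \cite[Theorem IV.4.1]{EKMM97} for maps of $E^B$-modules from $E$ to $E^X$. Its second page is concentrated in even homological degree and even internal degree. It therefore collapses, and the unit $E_0\to N$ is realized by a map of modules.
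\end{proof}

\subsection{Maps from $B\F_p$ that vanish on first homology}

\begin{lem}\label{Moore}
Let $C$ be a complex orientable ring spectrum such that $\pi_0C$ is torsion-free and $\pi_0C/p\neq0$. Let $W$ be a connected $\pi$-finite space, and let $j\colon B\F_p\to W$ induce the zero map on $H_1(-;\Z)$. Then $j^*\colon C^2(W)\to C^2(B\F_p)$ is not surjective.
\end{lem}

\begin{proof}
Let $M=S^1\cup_pe^2$ be the $2$-skeleton of $B\F_p$. The first reduced stable homotopy group of $W$ is $H_1(W;\Z)$, so the restriction of $j$ to $S^1$ is stably null. Hence its restriction to $M$ factors stably as
$$
\Sigma^\infty M\longrightarrow\Sigma^\infty S^2\xrightarrow{\ \alpha\ }\Sigma^\infty W.
$$
The class $\alpha$ has finite order and $\widetilde C^2(S^2)=\pi_0C$ is torsion-free. Thus $\widetilde C^2(W)\to\widetilde C^2(M)$ is zero.

The standard map $B\F_p\to\mathbb{CP}^\infty$ restricts to the pinch map $M\to S^2=\mathbb{CP}^1$. So a complex orientation pulls back to a class $x\in\widetilde C^2(B\F_p)$ whose restriction to $M$ is the nonzero element $1$ of $\pi_0C/p\subset\widetilde C^2(M)$. A preimage of $x$ under $j^*$ would be a reduced class, so none exists.
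\end{proof}

\subsection{Proof of the Torsion Criterion}
Suppose that $E^*(X)$ has no $p$-torsion, and let $s$ be given by Lemma~\ref{unit}. Set
$$
C=C_2,\qquad Y=L^{n-2}X,\qquad D=B^2\F_p.
$$
Pull back the fundamental class of $B$ along the evaluation map $L^{n-2}B\times T^{n-2}\to B$ and take the slant product with $[T^{n-2}]$. The resulting class is represented by a pointed map $L^{n-2}B\to D$. Let $\tau\colon Y\to D$ be its composite with $L^{n-2}\gamma$.

By Lemma \ref{characters}, $C\otimes_Es$ is a map of $C^{L^{n-2}B}$-modules $C\to C^Y$. By restriction of scalars, we obtain a map of $C^D$-modules
$$
s'\colon C\longrightarrow C^Y
$$
sending $1$ to $1$, where $C^D$ acts on $C$ through the basepoint and on $C^Y$ through $\tau$.

Let $\hat g\colon\Sigma\to Y$ be adjoint to $g$. Then
\begin{equation}\label{pairing}
\langle\hat g^*\tau,[\Sigma]\rangle=\pm\langle g^*\gamma,[\Sigma\times T^{n-2}]\rangle\neq0.
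\end{equation}
Let $y\in Y$ be the image of a point of $\Sigma$, and choose a path from $\tau(y)$ to the basepoint of $D$. Evaluation at $y$ is then a map of $C^D$-algebras $\mathrm{ev}_y\colon C^Y\to C$, and $\mathrm{ev}_y\circ s'$ is an equivalence.

Let $Y'$ be the fiber of $\tau$, and let $j\colon\Omega D=B\F_p\to Y'$ be the inclusion of the fiber of $Y'\to Y$ over $y$. By naturality, the composite
$$
C\otimes_{C^D}C\xrightarrow{\ s'\otimes1\ }C^Y\otimes_{C^D}C\longrightarrow C^{Y'}\xrightarrow{\ j^*\ }C^{\Omega D}
$$
is the equivalence $(\mathrm{ev}_y\circ s')\otimes1$ followed by the canonical map of Lemma \ref{EM}. It is therefore an equivalence after $K(2)$-localization. The last two spectra are already $K(2)$-local, so $j^*$ is surjective on homotopy groups.

On the other hand, $j$ factors through the pullback $\Sigma'$ of $Y'\to Y$ along $\hat g$. The principal fibration $B\F_p\to\Sigma'\to\Sigma$ gives an exact sequence
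$$
H_2(\Sigma;\Z)\longrightarrow H_1(B\F_p;\Z)\longrightarrow H_1(\Sigma';\Z),
$$
in which the first map is evaluation of $\hat g^*\tau$, up to sign. It is surjective by \eqref{pairing}, so $j$ vanishes on $H_1(-;\Z)$. This contradicts Lemma \ref{Moore}, applied to the component of $Y'$ containing the image of $j$. Hence $E^*(X)$ has nonzero $p$-torsion, and $X$ is not even by Section \ref{evenmodules}. \qed

\section{Twisted homology}\label{sec:twisted}

\noindent In this section we express the homology of a principal fibration with fiber $B^nA$ in terms of twisted homology of its base, and we state the evenness result for quadratic twists. Tensor products and colimits are taken in $\cC$.

\subsection{Local systems}
A \emph{local system} on a space $Z$ is a functor $Z\to\cC$. If $W$ is connected with basepoint $e\colon *\to W$, then local systems on $W$ are the same as $E[\Omega W]$-modules in $\cC$, and the free module of rank one corresponds to the left Kan extension $e_!E$. Let $q\colon Z\to W$ be a map with fiber $F$ and let $\cL$ be a local system on $Z$. Base change and the projection formula give
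\begin{equation}\label{projection}
\colim_Z\,(\cL\otimes q^*e_!E)\simeq\colim_F\,\cL|_F.
\end{equation}

\subsection{Twists}
A class $\kappa\in H^{n+1}(Z;\Qp)$ defines an invertible local system $\cL_\kappa$ on $Z$, by composition with the delooping $B^{n+1}(\Qp)\to B\GL_1(E)$ of the map $\theta$ of Lemma \ref{Fourier}. We set
$$
E[Z;\kappa]=\colim_Z\,\cL_\kappa.
$$
We use the same notation when $\kappa$ has coefficients in a finite subgroup of $\Qp$. Since $\theta$ is an infinite loop map, $\cL_{\kappa+\kappa'}\simeq\cL_\kappa\otimes\cL_{\kappa'}$.

\begin{lem}\label{splitting}
Let $Z$ be a $p$-finite space, let $A$ be a finite abelian $p$-group, and let $Z_\kappa$ be the fiber of a map $\kappa\colon Z\to B^{n+1}A$.
\begin{enumerate}
\item There is an equivalence $E[Z_\kappa]\simeq\bigoplus_{\chi\in A^*}E[Z;\chi\kappa]$.
\item For each $\chi\in A^*$, the module $E[Z;\chi\kappa]$ is perfect, with dual $E[Z;-\chi\kappa]$.
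\item If $E[Z;\chi\kappa]\otimes E[Z;-\chi\kappa]$ is even, then $E[Z;\chi\kappa]$ is even.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By \eqref{projection}, $E[Z_\kappa]$ is the colimit over $Z$ of $\kappa^*e_!E$, where $e$ is the basepoint of $B^{n+1}A$. By Lemma~\ref{Fourier} with $m=n$, the algebra $E[B^nA]$ is a product of copies of $E$ indexed by $A^*$, and $B^nA$ acts on the factor indexed by $\chi$ through $\theta\circ B^n\chi$. Hence $\kappa^*e_!E\simeq\bigoplus_\chi\cL_{\chi\kappa}$.

(2) The module is perfect, being a summand of $E[Z_\kappa]$. Its dual is $\lim_Z\cL_{-\chi\kappa}$, which is equivalent to $E[Z;-\chi\kappa]$ by Lemma \ref{ambi}.

(3) Set $N=E[Z;\chi\kappa]$. By (2), the tensor product of $K_*N$ with its dual vanishes in odd degrees, so $K_*N$ is concentrated in degrees of a single parity. Suppose it is nonzero and odd. Then $N$ and its dual are nonzero finite sums of copies of $\Sigma E$. The dual is a summand of $E^{Z_\kappa}$, so $C_0\otimes_EE^{Z_\kappa}$ has nonzero odd homotopy groups. This contradicts \eqref{HKR}.
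\end{proof}

\subsection{The edge of the stable range}
The following fact is classical.

\begin{lem}\label{stable}
Let $d\geqslant2$, and let $Z$ be a $(d-1)$-connected $(2d-1)$-truncated space whose Whitehead product $\pi_d(Z)\otimes\pi_d(Z)\to\pi_{2d-1}(Z)$ is zero. Then $Z$ is an infinite loop space.
\end{lem}

\begin{proof}
The suspension $\pi_i(Z)\to\pi_{i+1}(\Sigma Z)$ is bijective for $i\leqslant2d-2$. For $i=2d-1$ it is surjective, with kernel generated by the Whitehead products, see \cite[Chapter XII]{Whi78}. As $\Sigma Z$ is $d$-connected, $\pi_{i+1}(\Sigma Z)$ is already stable for $i\leqslant 2d-1$. So $Z\to\tau_{\leqslant2d-1}\Omega^\infty\Sigma^\infty Z$ is an equivalence.
\end{proof}

\subsection{Quadratic twists}

\begin{lem}\label{quadratic}
Suppose that $n=2d-1$ with $d\geqslant2$. Let $P$ be a $(d-1)$-connected $(2d-2)$-truncated $p$-finite space, let $A\subset\Qp$ be a finite subgroup, and let $\kappa\in H^{2d}(P;A)$. Then $E[P;\kappa]$ is even.
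\end{lem}

We postpone the proof to Section \ref{sec:gauss}.

\section{The Parity Theorem}\label{sec:parity}

\noindent In this section and the next, $k\geqslant1$ is an integer and $d=k+1$.

\subsection{The spaces $X_k$}\label{construction}
Set $r=\binom{2d}{d}+1$, and let $U$ be the quotient of the space of $r\times r$ matrices over $\F_p$ by the scalar matrices. Denote by $a_1,\ldots,a_r,b_1,\ldots,b_r$ the fundamental classes of $B^d\F_p^{2r}$. The matrix of cup products $(a_ib_j)_{i,j}$ defines a class of degree $2d$ with coefficients in $U$. We define $X_k$ as the fiber of the corresponding map
$$
B^d\F_p^{2r}\longrightarrow B^{2d}U.
$$
This space does not depend on $n$. It is $k$-connected, and its only nonzero homotopy groups are
$$
\pi_{k+1}(X_k)=\F_p^{2r}\qquad\text{and}\qquad\pi_{2k+1}(X_k)=\F_p^{r^2-1}.
$$
On $X_k$ the matrix $(a_ib_j)_{i,j}$ is scalar. In other words, there is a class $\gamma\in H^{2d}(X_k;\F_p)$ such that
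\begin{equation}\label{scalar}
a_ib_j=\delta_{ij}\,\gamma\qquad\text{for all }1\leqslant i,j\leqslant r.
\end{equation}

\subsection{The threshold}

\begin{thm}[Parity Theorem]\label{parity}
Let $k\geqslant1$.
\begin{enumerate}
\item If $n\leqslant2k+1$, then every $k$-connected $\pi$-finite space $X$ is even. Moreover, $E^0(X)$ is free of rank $\lvert[T^n,X_{(p)}]\rvert$, where $X_{(p)}$ is the $p$-localization of $X$.
\item If $n\geqslant2k+2$, then $E^*(X_k)$ has nonzero $p$-torsion, and $X_k$ is not even.
\end{enumerate}
\end{thm}

The positions of the homotopy groups of $X_k$ are also optimal. Indeed, a $k$-connected $2k$-truncated $p$-finite space is even at all heights, by Lemmas \ref{stable} and \ref{HRW}.

\subsection{Example: simply connected spaces}
For $k=1$, Theorem \ref{parity} says that every simply connected $\pi$-finite space has even $K(1)$-, $K(2)$-, and $K(3)$-homology. The space $X_1$ is a simply connected homotopy $3$-type with $\pi_2=\F_p^{14}$ and $\pi_3=\F_p^{48}$, and its $K(n)$-homology is nonzero in odd degrees for all $n\geqslant4$.

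\subsection{Example: a visible $k$-invariant}\label{ex:visible}
Let $n=2d-1$, and let $X$ be the fiber of the cup product $B^d\F_p^2\to B^{2d}\F_p$. Every pair $(a,b)\in H^d(T^n;\F_p)^2$ lifts to a map $T^n\to X$. The homotopy classes of maps lying over $(a,b)$ form a torsor under the cokernel of
$$
H^{d-1}(T^n;\F_p)^2\longrightarrow H^n(T^n;\F_p),\qquad(a',b')\longmapsto a'b\pm ab'.
$$
By Poincar\'e duality, this map is surjective unless $a=b=0$. Theorem \ref{parity} thus gives
$$
\dim_{K(n)_*}K(n)_*(X)=p^{2\binom nd}+p-1.
$$
The product $B^d\F_p^2\times B^n\F_p$ has the same homotopy groups as $X$, but its Morava $K$-theory has dimension $p^{2\binom nd+1}$. So at height $2k+1$, evenness persists although the formula of Lemma \ref{HRW} fails.

\section{Proof of Theorem \ref{parity}}\label{sec:proof}

\noindent We deduce part (1) from Lemma \ref{quadratic} and part (2) from the Torsion Criterion.

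\subsection{Evenness for $n\leqslant2k+1$}
A simply connected $\pi$-finite space is the product of its localizations at the various primes, and the factors at primes other than $p$ have the $E$-cohomology of a point. We may therefore assume that $X$ is $p$-finite. Once $X$ is known to be even, the statement about $E^0(X)$ follows from Section \ref{evenmodules} and \eqref{HKR}.

By Lemma \ref{RW}(1), the stages of the Postnikov tower above degree $n$ have fibers with the $K(n)$-homology of a point. Hence $X\to\tau_{\leqslant n}X$ is an isomorphism on $K(n)$-homology, and we may also assume that $X$ is $n$-truncated.

If $n\leqslant2d-2$, then $X$ is an infinite loop space by Lemma \ref{stable}, so it is even by Lemma \ref{HRW}.

If $n=2d-1$, set $P=\tau_{\leqslant2d-2}X$ and $A=\pi_n(X)$. Since $X$ is simply connected, it is the fiber of a map $\kappa\colon P\to B^{n+1}A$. By Lemma \ref{splitting}(1),
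$$
E[X]\simeq\bigoplus_{\chi\in A^*}E[P;\chi\kappa].
$$
Each summand is even by Lemma \ref{quadratic}, applied to the class $\chi\kappa$ with coefficients in $\chi(A)$.

\subsection{The class $\gamma$}

\begin{lem}\label{gamma}
The class $\gamma\in H^{2d}(X_k;\F_p)$ of \eqref{scalar} is atoral. If $\Sigma$ is the closed oriented surface of genus $r$, then $g^*\gamma\neq0$ for some map $g\colon\Sigma\times T^{2d-2}\to X_k$.
\end{lem}

\begin{proof}
Let $f\colon T^{2d}\to X_k$ be a map. By \eqref{scalar}, the $r\times r$ matrix with entries $\langle f^*a_i\,f^*b_j,[T^{2d}]\rangle$ is $\langle f^*\gamma,[T^{2d}]\rangle$ times the identity. Its rank is at most $\dim H^d(T^{2d};\F_p)=r-1$. Hence $f^*\gamma=0$.

Choose a symplectic basis $\alpha_1,\ldots,\alpha_r,\beta_1,\ldots,\beta_r$ of $H^1(\Sigma;\F_p)$, and classes $\xi,\eta\in H^{d-1}(T^{2d-2};\F_p)$ with $\xi\eta\neq0$. The classes $\alpha_i\times\xi$ and $\beta_j\times\eta$ define a map $\Sigma\times T^{2d-2}\to B^d\F_p^{2r}$. Their products are
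$$
(\alpha_i\times\xi)(\beta_j\times\eta)=(-1)^{d-1}\delta_{ij}\,\alpha_1\beta_1\times\xi\eta.
$$
This matrix is scalar, so the map lifts to a map $g$ into $X_k$. We have $g^*\gamma=(-1)^{d-1}\alpha_1\beta_1\times\xi\eta\neq0$.
\end{proof}

\subsection{Torsion for $n\geqslant2k+2$}
Set $m=n-2d\geqslant0$, and let $x_1,\ldots,x_m$ be the fundamental classes of $(B\F_p)^m$. Consider
$$
X=X_k\times(B\F_p)^m\qquad\text{and}\qquad\gamma'=\gamma\times x_1\cdots x_m\in H^n(X;\F_p).
$$
The class $\gamma'$ is atoral, since $\gamma$ vanishes on tori of every dimension. It does not vanish under the product
$$
\Sigma\times T^{2d-2}\times T^m\longrightarrow X
$$
of the map $g$ of Lemma \ref{gamma} with the standard map $T^m\to(B\F_p)^m$. By Theorem \ref{criterion}, $E^*(X)$ has nonzero $p$-torsion.

The module $E[(B\F_p)^m]$ is a finite sum of copies of $E$, so $E^*(X)$ is a finite sum of copies of $E^*(X_k)$. Hence $E^*(X_k)$ has nonzero $p$-torsion, and $X_k$ is not even. \qed

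\section{Proof of Lemma \ref{quadratic}}\label{sec:gauss}

\noindent One computes the modulus of a Gauss sum by multiplying it by its conjugate and shearing the variables. The inner sum then becomes a sum of characters, which restricts the outer sum to the radical of the quadratic form. We carry out the same steps for $E[P;\kappa]$. By Lemma \ref{splitting}(3), it is enough to show that $E[P;\kappa]\otimes E[P;-\kappa]$ is even.

\subsection{Polarization}
By Lemma \ref{stable}, $P$ is an infinite loop space. Write $\mu\colon P\times P\to P$ for its addition and set $\pi=\pi_d(P)$. The space $P\wedge P$ is $(2d-1)$-connected, so
$$
\mu^*\kappa-\mathrm{pr}_1^*\kappa-\mathrm{pr}_2^*\kappa\in H^{2d}(P\wedge P;A)=\Hom(\pi\otimes\pi,A).
$$
Call this bilinear form $b$. Since $\mu$ is homotopy commutative, $b$ is $(-1)^d$-symmetric, so its left and right radicals agree. Let $Q$ be the quotient of $\pi$ by the radical. Then $b$ induces a nondegenerate form on $Q$, and hence an isomorphism $Q\cong Q^*$.

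Let $q\colon P\to B^d\pi\to B^dQ$ be the canonical infinite loop map, and let $R$ be its fiber. Let $\beta\in H^{2d}(B^dQ\times B^dQ;A)$ be the cup product of the two fundamental classes with respect to the form on $Q$, with the sign chosen so that
\begin{equation}\label{polar}
\mu^*\kappa=\mathrm{pr}_1^*\kappa+\mathrm{pr}_2^*\kappa+(q\times q)^*\beta.
\end{equation}

\subsection{Shearing}
The module $E[P;\kappa]\otimes E[P;-\kappa]$ is the homology of $P\times P$ twisted by $\mathrm{pr}_1^*\kappa-\mathrm{pr}_2^*\kappa$. By \eqref{polar}, the self-equivalence $(y,z)\mapsto(y+z,y)$ of $P\times P$ pulls this twist back to $\mathrm{pr}_2^*\kappa+(q\times q)^*\beta$. Taking the colimit over the variable $y$ first, we obtain
\begin{equation}\label{shear}
E[P;\kappa]\otimes E[P;-\kappa]\simeq\colim_P\,(\cL_\kappa\otimes q^*\cN),
\end{equation}
where $\cN$ is the local system on $B^dQ$ given by
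$$
\cN(w)=\colim_{y\in P}\,\cL_\beta(q(y),w).
$$

\subsection{The inner colimit}

\begin{lem}\label{inner}
The local system $\cN$ is a finite sum of copies of $e_!E$, where $e$ is the basepoint of $B^dQ$.
\end{lem}

\begin{proof}
Represent $\beta$ by a map that is constant on $B^dQ\times\{e\}$. Then $\cN(e)=E[P]$, and the loop space $B^{d-1}Q$ acts on it through automorphisms of the constant local system on $P$. These automorphisms form the space $\Map(P,\GL_1(E))$, which acts on $E[P]$ by cap product. The map $B^{d-1}Q\to\Map(P,\GL_1(E))$ is adjoint to
$$
B^{d-1}Q\times P\xrightarrow{\ 1\times q\ }B^{d-1}Q\times B^dQ\longrightarrow B^n(\Qp)\xrightarrow{\ \theta\ }\GL_1(E),
$$
where the middle map is obtained by looping $\beta$ in one variable. Up to sign, it is the cup product for the nondegenerate form on $Q$. By Lemma \ref{Fourier} with $m=d-1$, it identifies $\pi_0E[B^{d-1}Q]$ with $\Lambda=E^0(B^dQ)$. Under this identification, $\Lambda$ acts on $\pi_0E[P]$ through $q^*$ and the cap product.

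The spaces $P$ and $B^dQ$ are even, and $q$ is surjective on $K(n)$-homology, by Lemmas \ref{HRW} and \ref{RW}(3). Thus
$$
q^*\colon K^0(B^dQ)\longrightarrow K^0(P)
$$
is an inclusion of finite-dimensional Hopf algebras over $\overline{\F}_p$. A finite-dimensional Hopf algebra is free over every Hopf subalgebra \cite{NZ89}, and its linear dual is a free module of rank one over it \cite{LS69}. Therefore $K_0(P)$ is free over $K^0(B^dQ)=\Lambda/\mathfrak m\Lambda$.

Lifting a basis gives a $\Lambda$-linear map $\Lambda^\ell\to\pi_0E[P]$ which is bijective modulo $\mathfrak m$. Both sides are finite free $E_0$-modules, so this map is bijective. Hence $E[P]$ is a free $E[B^{d-1}Q]$-module on $\ell$ generators of degree $0$, which is the claim.
\end{proof}

\subsection{The outer colimit}
By \eqref{shear}, Lemma \ref{inner}, and \eqref{projection}, the module $E[P;\kappa]\otimes E[P;-\kappa]$ is a finite sum of copies of $E[R;\kappa|_R]$. By Lemma \ref{splitting}(1), the latter is a summand of $E[R']$, where $R'$ is the fiber of $\kappa|_R\colon R\to B^{2d}A$. It remains to show that $R'$ is even.

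The space $R$ is $(d-1)$-connected, because $\pi\to Q$ is surjective. So $R'$ is a $(d-1)$-connected $(2d-1)$-truncated $p$-finite space. Let $x,y\colon S^d\to R'$ be pointed maps. The sum of their images in the infinite loop space $R$ is a map $f\colon S^d\times S^d\to R$. Since $q$ is null on $R$ and $H^{2d}(S^d;A)=0$, the identity \eqref{polar} shows that $f^*\kappa=0$.

The restriction of $f$ to $S^d\vee S^d$ is lifted to $R'$ by $x\vee y$. The obstruction to extending this lift lies in
$$
H^{2d}(S^d\times S^d,S^d\vee S^d;A)\cong H^{2d}(S^d\times S^d;A),
$$
and it corresponds to $f^*\kappa$. The lift therefore extends, and the Whitehead product $[x,y]$ is zero. By Lemma \ref{stable}, $R'$ is an infinite loop space, and by Lemma \ref{HRW} it is even. \qed

\end{document}
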